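\documentclass[final]{aipproc}
\layoutstyle{8x11single}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ee}{\text{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}

\begin{document}

\title{Frame Dependence of the Unique Effective Action in Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\classification{\texttt{04.60.-m; 04.50.Kd; 11.10.Gh; 98.80.Cq; 98.80.Qc}}
\keywords{Jordan frame, Einstein frame, Vilkovisky--DeWitt effective action}
{address={}}

\begin{abstract}
The one-loop divergences of scalar-tensor theories differ off shell between the Jordan and the Einstein frame, and Vilkovisky's unique effective action is the standard remedy. His construction, however, requires a choice of space-time metric. We calculate in closed form how its one-loop divergences depend on this choice, for any number of scalar fields, arbitrary couplings and arbitrary off-shell backgrounds, with all graviton and ghost loops included. The frame can be reconstructed from a single coefficient of the result. Hence no two frames give the same unique effective action unless they differ by a constant rescaling. On shell the divergences agree, and we obtain the remaining finite difference as an explicit local functional. We apply both results to non-minimal Higgs inflation and find the necessary and sufficient condition for frame independent divergences.
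\end{abstract}

\maketitle

\section{Class of models and frames}

We start from the Euclidean action of $N$ scalar fields with a non-minimal coupling to gravity,
\begin{align}
S=\int\text{d}^4x\sqrt{\tilde g}\left(-U\tilde R+\tfrac12G_{ab}\,\tilde g^{\mu\nu}\partial_\mu\Phi^a\partial_\nu\Phi^b+\tilde V\right),\label{SJ}
\end{align}
on a closed manifold and in units $M_{\text{P}}=1$. The smooth functions $U>0$, $G_{ab}$ and $\tilde V$ of $\Phi^a$ need not have any symmetry. In particular, (\ref{SJ}) contains the $O(N)$ models of Steinwachs and Kamenshchik \cite{SK13}. In terms of the Einstein frame (EF) metric $g_{\mu\nu}=2U\tilde g_{\mu\nu}$,
\begin{align}
S=\int\text{d}^4x\sqrt g\left(-\tfrac12R+\tfrac12\gamma_{ab}\,\partial_\mu\Phi^a\partial^\mu\Phi^b+V\right),\qquad
\gamma_{ab}=\frac{G_{ab}}{2U}+\frac{3\,U_{,a}U_{,b}}{2U^2},\qquad V=\frac{\tilde V}{4U^2}.\label{SE}
\end{align}
We assume that $\gamma_{ab}$ is positive and that the space of scalar fields is connected. A \emph{frame} is a choice of space-time metric $\tilde g_{\mu\nu}=\ee^{2\sigma(\Phi)}g_{\mu\nu}$. The EF has $\sigma=0$, and the Jordan frame (JF) of (\ref{SJ}) has $\sigma=-\frac12\ln 2U$.

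To compare frames we express all results in EF variables. Indices are moved with $g_{\mu\nu}$ and $\gamma_{ab}$. The derivative $\nabla_\mu$ contains the Levi-Civita connections of both, and ${\cal R}_{abcd}$ is the curvature of $\gamma_{ab}$. Spheres have positive curvature. A tensor written without indices stands for its trace, and $\bar A_{\mu\nu}:=A_{\mu\nu}-\frac12g_{\mu\nu}A$. With $\Phi^a_\mu:=\partial_\mu\Phi^a$ and $\Phi^a_{\mu\nu}:=\nabla_\mu\Phi^a_\nu$ we define
\begin{align}
X_{\mu\nu}:=\Phi_{a\mu}\Phi^a_\nu,\qquad Y^{ab}:=\Phi^a_\mu\Phi^{b\mu},\qquad m_{ab}:=V_{;ab}-{\cal R}_{acbd}Y^{cd}.
\end{align}
The background is on shell if the quantities
\begin{align}
\ve_{\mu\nu}:=R_{\mu\nu}-X_{\mu\nu}-Vg_{\mu\nu}=:f_{\mu\nu}+\tfrac14\ve\,g_{\mu\nu},\qquad \ve^a:=V^{,a}-g^{\mu\nu}\Phi^a_{\mu\nu}
\end{align}
vanish. Here $f_{\mu\nu}$ is traceless. The frame enters through
\begin{align}
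\sigma_a:=\sigma_{,a},\quad\sigma_\mu:=\partial_\mu\sigma,\quad\sigma_{\mu\nu}:=\nabla_\mu\sigma_\nu,\quad Z_{\mu\nu}:=\sigma_\mu\sigma_\nu,\quad\kappa:=\sigma_a\sigma^a,\quad z:=\sigma_a\ve^a.
\end{align}

\section{Vilkovisky's Metric and the Choice of Frame}

It was reported in \cite{SK13}, and shown in detail for one scalar field in \cite{KS15}, that the ordinary one-loop divergences in the JF and the EF disagree off shell. As the remedy, \cite{SK13} proposed the unique effective action of Vilkovisky \cite{Vilk}, a route followed in \cite{Moss,BM,KL}. Once a metric on configuration space is fixed, this action is a scalar under changes of field variables.

It does depend on that metric \cite{HKLT,Odin}. Vilkovisky's rule is to read the metric off from the highest derivative term of the minimal gauge-fixed operator. For pure gravity this leaves no ambiguity, as checked explicitly in \cite{GPS}. For scalar-tensor theories, Falls and Herrero-Valea \cite{FH} observed that the coefficient of the Laplacian changes by $\ee^{2\sigma}$ with the frame, and they studied the finite effect of this factor in the measure. Finn, Karamitsos and Pilaftsis \cite{FKP} pointed out the same ambiguity in the Vilkovisky--DeWitt formalism and encoded it in a new model function $\ell(\Phi)$. The ambiguity is therefore known. To our knowledge, its effect on the divergences of the full graviton-scalar system has not been calculated, and it has not been decided when two choices are equivalent. We solve both problems below.

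We first show that there is no other freedom in the rule. Write a perturbation as $\psi=(k_{\mu\nu},\eta^a)$, with $\delta g_{\mu\nu}=2k_{\mu\nu}$ and $\delta\Phi^a=\eta^a$, and let
\begin{align}
\langle\psi,\psi\rangle:=k^{\mu\nu}\bar k_{\mu\nu}+\eta_a\eta^a,\qquad K\xi:=\sqrt2\,\big(\nabla_{(\mu}\xi_{\nu)},\ \xi^\mu\Phi^a_\mu\big).
\end{align}
The operator $K$ generates diffeomorphisms. If $t_{\mu\nu}$ is the traceless part of $k_{\mu\nu}$, the most general ultralocal covariant metric has the density
\begin{align}
\sqrt g\,\big(c_1t_{\mu\nu}t^{\mu\nu}+c_2k^2+2k\,d_a\eta^a+d_{ab}\eta^a\eta^b\big),
\end{align}
with coefficients depending on $\Phi$. We add to the Hessian of (\ref{SE}) the square of DeWitt's gauge condition, which expresses orthogonality to the orbits, with a weight $w(\Phi)$. For a unit momentum $p$ the leading symbol is
\begin{align}
\langle\psi,\psi\rangle-2\big|t_{\mu\nu}p^\nu-\tfrac14k\,p_\mu\big|^2+w\,\big|c_1t_{\mu\nu}p^\nu+(c_2k+d_a\eta^a)p_\mu\big|^2.
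\end{align}
The operator is minimal if this does not depend on the direction of $p$. The terms quadratic in $t_{\mu\nu}$ require $wc_1^2=2$. The linear terms then require $c_2=-c_1/4$ and $d_a=0$, and the two squares cancel. What is left is $\langle\psi,\psi\rangle g^{\mu\nu}p_\mu p_\nu=\ee^{2\sigma}\langle\psi,\psi\rangle\tilde g^{\mu\nu}p_\mu p_\nu$. Applied in the frame $\sigma$, the rule thus selects exactly one metric,
\begin{align}
{\cal G}_\sigma(\psi,\psi)=\int\text{d}^4x\sqrt g\;\ee^{2\sigma}\langle\psi,\psi\rangle.\label{Gs}
\end{align}
We denote by $\Gamma_\sigma$ the one-loop unique effective action built from ${\cal G}_\sigma$. The versions of Vilkovisky and DeWitt coincide at this order.

\section{Frame Dependence of the Covariant Divergences}

We write the logarithmic divergence as
\begin{align}
\Gamma^{\text{div}}_\sigma=-\frac{L}{32\pi^2}\int\text{d}^4x\sqrt g\;b_\sigma,
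\end{align}
where $L=\ln(\Lambda^2/\mu^2)$, or $L=2/(4-d)$ in dimensional regularization. The sign $\simeq$ means equality up to total derivatives. Our main result, derived in the next section, is that \emph{for every model (\ref{SJ}), every frame and every background}
\begin{align}
b_\sigma-b_0\simeq{}&\kappa\left(\tfrac12f_{\mu\nu}f^{\mu\nu}-\tfrac38\ve^2+\ve_a\ve^a\right)+\tfrac{N+4}{2}z^2-2\,\ve^am_{ab}\sigma^b\nonumber\\
&+z\left(m+4V+6X-\tfrac{N-2}{6}R+\tfrac{N+5}{2}\ve-6\,\Box\sigma-6Z\right)\nonumber\\
&-\ve\left(\sigma^aV_{,a}+\tfrac{15}{2}\Box\sigma+8Z\right)+f^{\mu\nu}\left(\tfrac{50}{3}\sigma_{\mu\nu}+\tfrac{16}{3}Z_{\mu\nu}-4\,\sigma_a\Phi^a_{\mu\nu}\right).\label{Main}
\end{align}
Every term contains a field equation, so the divergences of all frames agree on every solution. Off shell the situation is the opposite: \emph{the functionals $\Gamma^{\text{div}}_\sigma$ and $\Gamma^{\text{div}}_{\sigma'}$ are equal if and only if $\sigma-\sigma'$ is constant.}

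The condition is sufficient because (\ref{Main}) contains only derivatives of $\sigma$. To prove that it is necessary, expand (\ref{Main}) around a flat torus with an arbitrary constant field $\Phi_0$. Keep the part which has four derivatives and is linear both in the metric and in the scalar perturbation. In this part $\ve=R$ and $\Box\sigma=-z=\sigma_a\Box\Phi^a$, while the Bianchi identity gives $f^{\mu\nu}\Phi^a_{\mu\nu}\simeq\frac14R\,\Box\Phi^a$. We obtain
\begin{align}
\left(\tfrac{N-2}{6}-\tfrac{N+5}{2}-\tfrac{15}{2}+\tfrac{19}{6}\right)\sigma_aR\,\Box\Phi^a=-\frac{2N+43}{6}\,\sigma_a(\Phi_0)\,R\,\Box\Phi^a.\label{Mix}
\end{align}
This is not a total derivative, and the prefactor never vanishes. Equal divergences therefore imply $\sigma_a(\Phi_0)=\sigma'_a(\Phi_0)$ for all $\Phi_0$, which proves the claim.

In particular, Vilkovisky's rule gives the same divergences in the JF and the EF only if $U$ is constant. No choice of $G_{ab}$, $\tilde V$ or $N$ is an exception. Nor can the difference be absorbed by a one-loop conformal transformation or reparametrization of the scalars, since these change (\ref{SE}) by terms with at most two derivatives.

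\section{Calculation of the One-loop Divergences}

\subsection{Reduction to minimal operators}

The one-loop unique effective action equals the Gaussian integral in the Landau--DeWitt gauge, with the Hessian $H_\sigma$ formed with the Christoffel connection of ${\cal G}_\sigma$ \cite{FT,BM}. We use ${\cal G}_0$ and $g_{\mu\nu}$ to turn quadratic forms into operators and to define adjoints. Up to ultralocal factors, which do not affect $b_\sigma$,
\begin{align}
\ee^{-\Gamma_\sigma}=\int{\cal D}\psi\;\delta(\chi\psi)\,\text{Det}\,Q\;\ee^{-\frac12{\cal G}_0(\psi,H_\sigma\psi)},\qquad\chi:=\ee^{-2\sigma}K^\dagger\ee^{2\sigma},\qquad Q:=\chi K.
\end{align}
Because of the delta function we may replace $H_\sigma$ by $F:=H_\sigma+\chi^\dagger\chi$. This gives
\begin{align}
\Gamma_\sigma=\tfrac12\Tr\ln F-\Tr\ln Q+\tfrac12\Tr\ln(\chi F^{-1}\chi^\dagger).
\end{align}
With $W:=H_\sigma K$ we have $FK=\chi^\dagger Q+W$. Using this identity twice, we find $\chi F^{-1}\chi^\dagger=1-U_1+U_2$, where
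\begin{align}
U_1=Q^{\dagger-1}K^\dagger WQ^{-1},\qquad U_2=Q^{\dagger-1}W^\dagger F^{-1}WQ^{-1}.
\end{align}
As seen below, $W$ is of first order, so $U_1$ and $U_2$ have orders $-2$ and $-4$. Let $\lb\,\cdot\,\rb$ denote the coefficient of $L/16\pi^2$ in a coincidence limit. We arrive at the reduction formula of Barvinsky and Vilkovisky \cite{BV},
\begin{align}
b_\sigma\simeq\tr a_2(F)-2\tr a_2(Q)+\lb\tr U_1\rb+\lb\tr(\tfrac12U_1^2-U_2)\rb.\label{Red}
\end{align}
For an operator $-D^2+\frac16R-P$ with bundle curvature ${\cal F}_{\mu\nu}$, the Schwinger--DeWitt coefficient is \cite{BV}
\begin{align}
a_2=\tfrac1{180}\left(R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}-R_{\mu\nu}R^{\mu\nu}+\Box R\right)+\tfrac12P^2+\tfrac1{12}{\cal F}_{\mu\nu}{\cal F}^{\mu\nu}+\tfrac16D^2P.\label{a2}
\end{align}
In what follows $\Delta$ denotes the value at $\sigma$ minus the value at $\sigma=0$. The Bianchi identity $\nabla^\nu\bar\ve_{\mu\nu}=\ve_a\Phi^a_\mu$ gives
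\begin{align}
y:=\ve_a\Phi^a_\mu\sigma^\mu=\nabla_\mu(\bar\ve^{\mu\nu}\sigma_\nu)-f^{\mu\nu}\sigma_{\mu\nu}+\tfrac14\ve\,\Box\sigma.\label{y}
\end{align}

\subsection{The operators}

The gradients of $S$ and of $\sigma$ with respect to $\langle\,,\rangle$ are ${\cal E}=(\ve_{\mu\nu},\ve^a)$ and $n=(0,\sigma^a)$. In normal coordinates for $\gamma_{ab}$, the Christoffel symbol of ${\cal G}_0$ is
\begin{align}
C(\psi,\psi)=k\,\psi+\big(\tfrac12\langle\psi,\psi\rangle g_{\mu\nu}-2k_{\mu\alpha}k^\alpha_\nu,\ 0\big).\label{Chr}
\end{align}
The ordinary second variation of (\ref{SE}), plus $|K^\dagger\psi|^2$, has the density
\begin{align}
&\langle\nabla_\mu\psi,\nabla^\mu\psi\rangle+(R-X-2V)k^{\mu\nu}\bar k_{\mu\nu}+2k(R^{\mu\nu}-X^{\mu\nu})k_{\mu\nu}+(4X^{\mu\nu}-2R^{\mu\nu})k_{\mu\alpha}k^\alpha_\nu\nonumber\\
&\quad-2R^{\mu\alpha\nu\beta}k_{\mu\nu}k_{\alpha\beta}+4\bar k^{\mu\nu}\Phi^a_{\mu\nu}\eta_a+2kV_{,a}\eta^a+(m_{ab}+2Y_{ab})\eta^a\eta^b.
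\end{align}
Subtracting $\langle{\cal E},C(\psi,\psi)\rangle$ gives $H_0+KK^\dagger=-\Box+M$, with
\begin{align}
\langle\psi,M\psi\rangle={}&\tfrac12\ve\,(k_{\mu\nu}k^{\mu\nu}+\eta_a\eta^a)+kf^{\mu\nu}k_{\mu\nu}+Vk^2+2X^{\mu\nu}k_{\mu\alpha}k^\alpha_\nu-2R^{\mu\alpha\nu\beta}k_{\mu\nu}k_{\alpha\beta}\nonumber\\
&+4\bar k^{\mu\nu}\Phi^a_{\mu\nu}\eta_a+k\,(2V_{,a}-\ve_a)\eta^a+(m_{ab}+2Y_{ab})\eta^a\eta^b.\label{M}
\end{align}
The EF ghost operator is $K^\dagger K=-\Box+M_Q$, with $(M_Q)_{\mu\nu}=2X_{\mu\nu}-R_{\mu\nu}$.

The factor $\ee^{2\sigma}$ in (\ref{Gs}) has two effects. First, it adds $2\langle n,\psi\rangle\psi-\langle\psi,\psi\rangle n$ to (\ref{Chr}). Hence $H_\sigma=H_0+\Pi$, where
\begin{align}
\Pi\psi=z\,\psi-\langle n,\psi\rangle\,{\cal E}-\langle{\cal E},\psi\rangle\,n.\label{Pi}
\end{align}
Second, it changes the gauge condition to
\begin{align}
(\chi\psi)_\mu=-\sqrt2\,\big(\nabla^\nu\bar k_{\mu\nu}+2j_\mu-\Phi^a_\mu\eta_a\big),\qquad j_\mu:=\sigma^\nu\bar k_{\mu\nu}.
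\end{align}
The new first-order terms are absorbed by the connection $D_\mu=\nabla_\mu+\Omega_\mu$, where $(\Omega_\mu)_{\alpha\beta}:=g_{\mu\alpha}\sigma_\beta-\sigma_\alpha g_{\mu\beta}$ acts on each space-time index of the field. Indeed,
\begin{align}
2\langle\nabla^\mu\psi,\Omega_\mu\psi\rangle&\simeq8j^\mu\nabla^\nu\bar k_{\mu\nu}+4\sigma^{\mu\nu}\bar k_{\mu\alpha}\bar k^\alpha_\nu,\nonumber\\
\langle\Omega^\mu\psi,\Omega_\mu\psi\rangle&=8j_\mu j^\mu+2Z\,\bar k_{\mu\nu}\bar k^{\mu\nu}-4\bar k\,Z^{\mu\nu}\bar k_{\mu\nu}.
\end{align}
On vectors we have $Q=K^\dagger K-2(\Omega^\mu+\sigma^\mu)\nabla_\mu$ and $(\Omega^\mu\Omega_\mu)_{\alpha\beta}=-2Z_{\alpha\beta}-Zg_{\alpha\beta}$. Therefore
\begin{align}
F&=-D^2+M+\delta M+\Pi=:-D^2+\tfrac16R-P_F,\nonumber\\
\ee^{\sigma}Q\,\ee^{-\sigma}&=-D^2+M_Q+\delta M_Q=:-D^2+\tfrac16R-P_Q,\label{FQ}
\end{align}
with
\begin{align}
\langle\psi,\delta M\psi\rangle&=-4\sigma^{\mu\nu}\bar k_{\mu\alpha}\bar k^\alpha_\nu-2Z\,\bar k_{\mu\nu}\bar k^{\mu\nu}+4\bar k\,Z^{\mu\nu}\bar k_{\mu\nu}-8j^\mu\Phi^a_\mu\eta_a,\nonumber\\
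(\delta M_Q)_{\mu\nu}&=g_{\mu\nu}\Box\sigma-2Z_{\mu\nu}.\label{dM}
\end{align}
The curvature of $D_\mu$ on vectors is that of $\tilde g_{\mu\nu}$,
\begin{align}
r_{\alpha\beta\mu\nu}:=\ee^{-2\sigma}\tilde R_{\alpha\beta\mu\nu}=R_{\alpha\beta\mu\nu}-g_{\alpha\mu}B_{\beta\nu}-g_{\beta\nu}B_{\alpha\mu}+g_{\alpha\nu}B_{\beta\mu}+g_{\beta\mu}B_{\alpha\nu},
\end{align}
where $B_{\mu\nu}:=\sigma_{\mu\nu}-Z_{\mu\nu}+\frac12Zg_{\mu\nu}$.

\subsection{The Schwinger--DeWitt coefficients}

The trace of ${\cal F}_{\mu\nu}{\cal F}^{\mu\nu}$ is $-r_{\alpha\beta\mu\nu}r^{\alpha\beta\mu\nu}$ on vectors and six times this on symmetric tensors. Up to total derivatives, the first two terms of (\ref{Red}) thus depend on $\sigma$ only through
\begin{align}
h_\sigma:=\tfrac12\tr P_F^2-\tr P_Q^2-\tfrac13r_{\alpha\beta\mu\nu}r^{\alpha\beta\mu\nu}-\tfrac1{12}{\cal R}_{abcd}{\cal R}^{ab}{}_{ef}Y^{ce}Y^{df}.\label{h}
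\end{align}
Traces are taken with the inverse of $\langle\,,\rangle$, which is $\frac12(g_{\mu\alpha}g_{\nu\beta}+g_{\mu\beta}g_{\nu\alpha}-g_{\mu\nu}g_{\alpha\beta})$ in the tensor block.\footnote{The following ordinary traces on symmetric matrices suffice. With $(\text{Rm}\,k)_{\mu\nu}=R_{\mu\alpha\nu\beta}k^{\alpha\beta}$ and symmetric $A_{\mu\nu}$, $A'_{\mu\nu}$, one has $\tr\{A,\cdot\}=5A$, $\tr\{A,\{A',\cdot\}\}=6A^{\mu\nu}A'_{\mu\nu}+AA'$, $\tr\text{Rm}=-R/2$, $\tr(\text{Rm}\{A,\cdot\})=-R^{\mu\nu}A_{\mu\nu}$ and $\tr\text{Rm}^2=\frac34R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}$. The tensor block of (\ref{M}) is a form in $k_{\mu\nu}$ and that of (\ref{dM}) is a form in $\bar k_{\mu\nu}$. Their contribution to $\tr(M\delta M)$ is therefore the ordinary trace of the product of the two forms.}
From (\ref{M}), (\ref{Pi}) and (\ref{dM}),
\begin{align}
\tr M&=\tfrac{N+8}{2}\ve-4V+6X+2R+m,&\tr\delta M&=-8\,\Box\sigma-20Z,\nonumber\\
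\langle{\cal E},Mn\rangle&=2\bar\ve^{\mu\nu}\sigma_a\Phi^a_{\mu\nu}+\ve\,\sigma^aV_{,a}+\ve^am_{ab}\sigma^b+2y,&\langle{\cal E},\delta M\,n\rangle&=-4\bar\ve^{\mu\nu}Z_{\mu\nu},\nonumber\\
\tr\Pi^2&=(N+8)z^2+2\kappa\langle{\cal E},{\cal E}\rangle,&\tr\Pi&=(N+8)z.\label{tr}
\end{align}
The terms of $h_\sigma$ that contain $\Pi$ add up to
\begin{align}
T_1={}&\tfrac{N+8}{2}z^2+\kappa\left(f_{\mu\nu}f^{\mu\nu}-\tfrac14\ve^2+\ve_a\ve^a\right)+z\left(\tr M-\tfrac{N+8}{6}R-8\,\Box\sigma-20Z\right)\nonumber\\
&-2\langle{\cal E},Mn\rangle+8f^{\mu\nu}Z_{\mu\nu}-2\ve Z.\label{T1}
\end{align}
The other contributions to $\Delta h$ are
\begin{align}
-\tfrac16R\,(\tr\delta M-2\tr\delta M_Q)={}&\tfrac83R\,(\Box\sigma+Z),\nonumber\\
\tr(M\delta M)={}&-(5\ve+4V+2X)\Box\sigma-4(f^{\mu\nu}+3X^{\mu\nu}+R^{\mu\nu})\sigma_{\mu\nu}\nonumber\\
&-(10\ve+10X+2R)Z-8\sigma^\mu\partial_\mu X-4y,\nonumber\\
-2\tr(M_Q\delta M_Q)={}&(2R-4X)\Box\sigma+(8X^{\mu\nu}-4R^{\mu\nu})Z_{\mu\nu},\nonumber\\
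\tfrac12\tr\delta M^2={}&4\sigma_{\mu\nu}\sigma^{\mu\nu}+4(\Box\sigma)^2+12Z\Box\sigma+16\sigma^{\mu\nu}Z_{\mu\nu}+8Z^2+8XZ,\nonumber\\
-\tr\delta M_Q^2={}&-4(\Box\sigma)^2+4Z\Box\sigma-4Z^2,\nonumber\\
-\tfrac13\Delta(r_{\alpha\beta\mu\nu}r^{\alpha\beta\mu\nu})={}&\tfrac83R^{\mu\nu}B_{\mu\nu}-\tfrac83B^{\mu\nu}B_{\mu\nu}-\tfrac43B^2.\label{List}
\end{align}
The terms $-8\sigma^\mu\partial_\mu X-4y$ and $8XZ$ come from the graviton-scalar blocks. We eliminate $X_{\mu\nu}$ by the definition of $\ve_{\mu\nu}$ and use
\begin{align}
\nabla_\mu\big(\tfrac12\nabla^\mu Z-\sigma^\mu\Box\sigma\big)=\sigma_{\mu\nu}\sigma^{\mu\nu}-(\Box\sigma)^2+R^{\mu\nu}Z_{\mu\nu}.
\end{align}
The sum of (\ref{List}) then equals $T_2+\nabla_\mu J^\mu$ pointwise, with
\begin{align}
T_2&=f^{\mu\nu}(12\sigma_{\mu\nu}-8Z_{\mu\nu})-\ve\,(5\,\Box\sigma+10Z),\label{T2}\\
J^\mu&=-\tfrac{40}{3}\bar R^{\mu\nu}\sigma_\nu-8X\sigma^\mu-4\bar\ve^{\mu\nu}\sigma_\nu+\tfrac23\nabla^\mu Z-\tfrac43\sigma^\mu\Box\sigma+\tfrac{32}{3}Z\sigma^\mu.\label{J}
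\end{align}
The current $J^\mu$ drops out of the divergences, but we will need it for the finite part.

\subsection{The non-local terms}

The vector field ${\cal E}$ is diffeomorphism invariant and the connection (\ref{Chr}) has no torsion. Hence $H_0K\xi=\sqrt2\,{\cal L}_\xi{\cal E}+C({\cal E},K\xi)$. Splitting $\nabla_\mu\xi_\nu=u_{\mu\nu}+\omega_{\mu\nu}$ into its symmetric and antisymmetric parts, we have
\begin{align}
H_0K\xi=\sqrt2\left[\xi^\lambda\nabla_\lambda{\cal E}+\tfrac12u\,{\cal E}+\big(2\omega_{(\mu}{}^{\rho}\ve_{\nu)\rho},0\big)\right]+\tfrac12\ve\,K\xi+\tfrac12\langle{\cal E},K\xi\rangle\,(g_{\mu\nu},0).\label{W}
\end{align}
Together with (\ref{Pi}) this gives
\begin{align}
\langle K\xi,W\xi\rangle={}&(z+\tfrac12\ve)\langle K\xi,K\xi\rangle+f^{\alpha\beta}\left(\nabla_\mu\xi_\alpha\nabla^\mu\xi_\beta-\nabla_\alpha\xi_\mu\nabla_\beta\xi^\mu\right)\nonumber\\
&+2\xi^\lambda\left[u^{\mu\nu}(\nabla_\lambda-2\sigma_\lambda)\bar\ve_{\mu\nu}+\xi^\mu\Phi_{a\mu}(\nabla_\lambda-2\sigma_\lambda)\ve^a\right].\label{KW}
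\end{align}
The trace of $U_1$ is the contraction of (\ref{KW}) with the propagator $Q^{-1}Q^{\dagger-1}$. Since $Q^\dagger=\ee^{2\sigma}Q\,\ee^{-2\sigma}$, this propagator is $\tilde Q^{-2}\ee^{-4\sigma}$ with $\tilde Q:=\ee^{-2\sigma}Q$. Its kernel is that of $\tilde Q^{-2}$ with respect to $\sqrt{\tilde g}$. By (\ref{FQ}) and the covariance of the conformal Laplacian, $\tilde Q=-\tilde D^2+\frac16\tilde R-\ee^{-2\sigma}P_Q$, where $\tilde D^2$ is built from $\tilde g_{\mu\nu}$ and the bundle connection $D_\mu$. The heat kernel expansion of $\tilde Q^{-2}$, together with $\nabla_\mu=D_\mu-\Omega_\mu$, then yields the contractions
\begin{align}
\lb\xi_\alpha\xi_\beta\rb&=g_{\alpha\beta},\qquad\lb\nabla_\mu\xi_\alpha\,\xi_\beta\rb=-(\Omega_\mu)_{\alpha\beta},\nonumber\\
\lb\nabla_\mu\xi_\alpha\nabla_\nu\xi_\beta\rb&=\tfrac12g_{\mu\nu}(P_Q)_{\alpha\beta}-\tfrac16\tilde R_{\mu\nu}g_{\alpha\beta}+\tfrac12r_{\alpha\beta\mu\nu}-(\Omega_\mu\Omega_\nu)_{\alpha\beta}.
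\end{align}
In $\langle K\xi,K\xi\rangle=\nabla_\mu\xi_\nu\nabla^\mu\xi^\nu+\nabla_\mu\xi_\nu\nabla^\nu\xi^\mu-u^2+2X^{\mu\nu}\xi_\mu\xi_\nu$, the first three terms change by $14Z-4\Box\sigma$, $8Z+2\Box\sigma$ and $4\Box\sigma-8Z$. Including the value at $\sigma=0$,
\begin{align}
\lb\langle K\xi,K\xi\rangle\rb=\tfrac53R-2X+2\,\Box\sigma+14Z.
\end{align}
The second term of (\ref{KW}) changes by $f^{\mu\nu}(\frac{28}{3}Z_{\mu\nu}-\frac43\sigma_{\mu\nu})$. With $\lb u_{\mu\nu}\xi_\lambda\rb=\sigma_{(\mu}g_{\nu)\lambda}-g_{\mu\nu}\sigma_\lambda$, its second line changes by $2\sigma^\mu\partial_\mu\ve-2y-4f^{\mu\nu}Z_{\mu\nu}-3\ve Z$. Altogether $\Delta\lb\tr U_1\rb\simeq T_3$, where
\begin{align}
T_3=z\left(\tfrac53R-2X+2\,\Box\sigma+14Z\right)+\ve\,(4Z-\Box\sigma)+f^{\mu\nu}\left(\tfrac{16}{3}Z_{\mu\nu}-\tfrac43\sigma_{\mu\nu}\right)-2y.\label{T3}
\end{align}

The last term of (\ref{Red}) has order $-4$. It is therefore the average over unit momenta of $\frac12\tr(K_p^\dagger W_p)^2-\tr W_p^\dagger W_p$, where $K_p$ and $W_p$ are obtained by keeping the derivative terms and putting $\nabla_\mu\xi_\nu\to p_\mu\xi_\nu$. Let $W_{0p}$ be $W_p$ at $\sigma=0$. From (\ref{Pi}) and (\ref{W}),
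\begin{align}
K_p^\dagger K_p&=1,&W_p\xi&=W_{0p}\xi+zK_p\xi-\sqrt2\,\bar\ve^{\mu\nu}p_\mu\xi_\nu\,n,\nonumber\\
\langle n,W_{0p}\xi\rangle&=\tfrac{1}{\sqrt2}z\,p^\mu\xi_\mu,&(K_p^\dagger W_{0p})_{\alpha\beta}&=f_{\alpha\beta}+\left(\tfrac12\ve-f^{\mu\nu}p_\mu p_\nu\right)g_{\alpha\beta}.
\end{align}
After averaging, $\frac12\tr(K_p^\dagger W_p)^2$ changes by $2\ve z+2z^2$, and $\tr W_p^\dagger W_p$ changes by $\frac92\ve z+4z^2+\frac12\kappa\,\ve_{\mu\nu}\ve^{\mu\nu}$. The difference is
\begin{align}
T_4=-\tfrac52\ve z-2z^2-\kappa\left(\tfrac12f_{\mu\nu}f^{\mu\nu}+\tfrac18\ve^2\right).\label{T4}
\end{align}
Finally, $b_\sigma-b_0\simeq T_1+T_2+T_3+T_4$. We insert (\ref{y}) and (\ref{tr}), and use $R=\ve+X+4V$ and $\sigma_a\Box\Phi^a=\sigma^aV_{,a}-z$. The result is (\ref{Main}).

\subsection{Two checks}

None of the six contributions in (\ref{List}) vanishes on shell. Their sum nevertheless reduces there to a total derivative, as gauge independence requires.

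For constant $\Phi^a$ on a four-sphere of arbitrary radius, one can avoid (\ref{Red}) and restrict $H_\sigma$ directly to $\chi\psi=0$. The transverse traceless modes have the operator $-\Box+c$ with $c=\frac23R-2V+z$, for which $\lb\tr(-\Box+c)^{-1}\rb=-\frac56R-5c$. The one remaining metric mode has the operator $-\Box-2V+z$. The scalars have the mass matrix $\mu_{ab}=V_{;ab}+(\frac12\ve+z)\gamma_{ab}-2\sigma_{(a}V_{,b)}$. For high harmonics, the product of the two mixing entries tends to $-\frac32|V_{,a}+\frac12\ve\sigma_a|^2$. This gives
\begin{align}
\Delta b=z\,(4R-12V)+3z^2-\tfrac32\ve z-\tfrac38\kappa\,\ve^2+\tfrac12\Delta\big|\tfrac16R\gamma_{ab}-\mu_{ab}\big|^2,
\end{align}
which agrees with (\ref{Main}).

\section{Finite Frame Dependence on Shell}

On shell $\Pi$ and $W$ vanish, but the frame still enters the measure. The resulting finite term is the frame discriminant of \cite{FH}, where its form was worked out for a scale invariant model; see also \cite{HV}. We now evaluate it for the whole class (\ref{SJ}), with all gradient terms.

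The metric on gauge parameters that makes the operators minimal in the frame $\sigma$ is $\sqrt g\,\ee^{4\sigma}\xi_\mu\xi^\mu$. The adjoint of $K$ with respect to this metric and (\ref{Gs}) is $K^*=\ee^{-4\sigma}K^\dagger\ee^{2\sigma}$. Hence
\begin{align}
\Gamma_\sigma=\tfrac12\ln\text{Det}\,\tilde F-\ln\text{Det}\,\tilde Q,\qquad\tilde F=\ee^{-2\sigma}H_0+KK^*=\ee^{-2\sigma}F,\qquad\tilde Q=K^*K.
\end{align}
We define the determinants by zeta functions, with the same scale $\mu$ in every frame. We assume that there are no zero modes along the path $\tau\sigma$, $0\le\tau\le1$. \emph{On every such solution,}
\begin{align}
\Gamma_\sigma-\Gamma_0=-\frac1{16\pi^2}\int\text{d}^4x\sqrt g\,\Big\{&\sigma{\cal A}_0+\tfrac{20}{3}\bar R^{\mu\nu}Z_{\mu\nu}+\left(4X+\tfrac16q\right)Z+\tfrac43(\Box\sigma)^2+\tfrac{10}{3}Z\Box\sigma-\tfrac43Z^2\nonumber\\
&+\tfrac{N+2}{180}\left[2R^{\mu\nu}Z_{\mu\nu}-3(\Box\sigma)^2-4Z\Box\sigma-2Z^2\right]\Big\},\label{Fin}
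\end{align}
where $q:=\frac{N-16}{6}R-3X-m$ and
\begin{align}
{\cal A}_0={}&\tfrac{N+2}{180}\left(R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}-R_{\mu\nu}R^{\mu\nu}+\tfrac52R^2+\Box R\right)+\tfrac76R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}-\tfrac16R\,(3R+3X+m)\nonumber\\
&+2X_{\mu\nu}X^{\mu\nu}+\tfrac12X^2-4V^2-2V_{,a}V^{,a}+\tfrac12m_{ab}m^{ab}-2m_{ab}Y^{ab}\nonumber\\
&-\tfrac1{12}{\cal R}_{abcd}{\cal R}^{ab}{}_{ef}Y^{ce}Y^{df}+\Box\left(2X+\tfrac16q\right).\label{A0}
\end{align}

To derive this, we vary $\sigma$ at fixed background, following Schwarz \cite{Schwarz}. We have $\delta K^*=-4\delta\sigma K^*+2K^*\delta\sigma$, and on shell $\tilde FK=K\tilde Q$ and $K^*\tilde F=\tilde QK^*$. With $I(s):=\Tr(\delta\sigma\,K\tilde Q^{-s-1}K^*)$ it follows that
\begin{align}
\Tr(\delta\tilde F\,\tilde F^{-s-1})&=-2\Tr(\delta\sigma\tilde F^{-s})-4\Tr(\delta\sigma\tilde Q^{-s})+4I(s),\nonumber\\
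\Tr(\delta\tilde Q\,\tilde Q^{-s-1})&=-4\Tr(\delta\sigma\tilde Q^{-s})+2I(s).
\end{align}
The term $I(s)$ cancels in $\delta\Gamma_\sigma$. Continuing to $s=0$ leaves
\begin{align}
\delta\Gamma_\sigma=-\frac1{16\pi^2}\int\text{d}^4x\sqrt g\;\delta\sigma\,{\cal A}_\sigma,\qquad{\cal A}_\sigma:=\ee^{4\sigma}\big[\tr a_2(\tilde F)-2\tr a_2(\tilde Q)\big].
\end{align}
Like $\tilde Q$, the operator $\ee^{-\sigma}\tilde F\ee^{\sigma}$ has the metric $\tilde g_{\mu\nu}$, the connection $D_\mu$ and the rescaled potential $\ee^{-2\sigma}P_F$. By (\ref{tr}), on shell $\tr P_F-2\tr P_Q=q+16(\Box\sigma+Z)$. Equation (\ref{a2}) and the pointwise sum of (\ref{List}) now give
\begin{align}
{\cal A}_\sigma={}&\tfrac{N+2}{180}\,\ee^{4\sigma}\left(\tilde R_{\mu\nu\alpha\beta}\tilde R^{\mu\nu\alpha\beta}-\tilde R_{\mu\nu}\tilde R^{\mu\nu}+\tilde\Box\tilde R\right)\nonumber\\
&+h_0+\nabla_\mu J^\mu+\tfrac16\nabla^\mu\big[(\nabla_\mu-2\sigma_\mu)(q+16\,\Box\sigma+16Z)\big].\label{As}
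\end{align}
The first line, contracted with $\tilde g_{\mu\nu}$, is the trace anomaly of $N+2$ conformal scalars. Its integral over $\sigma$ is standard \cite{Riegert,FT2}: it is $\sigma$ times its value at $\sigma=0$, plus the second line of (\ref{Fin}). By (\ref{J}), the $\sigma$-dependent part of the second line of (\ref{As}) is
\begin{align}
\nabla_\mu\left[-\tfrac{40}{3}\bar R^{\mu\nu}\sigma_\nu-\left(8X+\tfrac13q\right)\sigma^\mu+\tfrac83\nabla^\mu\Box\sigma+\tfrac{10}{3}\left(\nabla^\mu Z-2\sigma^\mu\Box\sigma\right)+\tfrac{16}{3}Z\sigma^\mu\right].
\end{align}
Term by term, this is the variational derivative of the gradient terms in the first line of (\ref{Fin}).\footnote{Integrability requires $\nabla^\mu Z$ and $\sigma^\mu\Box\sigma$ to occur in the ratio $1:-2$. This is a further check of (\ref{J}).}

It remains to evaluate $h_0$ on shell. There $\tr M-2\tr M_Q=3R+3X+m$ and $\tr M_Q^2=X_{\mu\nu}X^{\mu\nu}-2VX+4V^2$. The tensor, mixed and scalar blocks of (\ref{M}) give, in this order,
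\begin{align}
\tfrac12\tr M^2={}&\left(\tfrac32R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}+5X_{\mu\nu}X^{\mu\nu}+\tfrac12X^2+2VX\right)+\left(4\Phi^a_{\mu\nu}\Phi_a^{\mu\nu}-2V_{,a}V^{,a}\right)\nonumber\\
&+\left(\tfrac12m_{ab}m^{ab}+2m_{ab}Y^{ab}+2X_{\mu\nu}X^{\mu\nu}\right).
\end{align}
The on-shell Bochner identity $\frac12\Box X=\Phi^a_{\mu\nu}\Phi_a^{\mu\nu}+m_{ab}Y^{ab}+X_{\mu\nu}X^{\mu\nu}+VX$ then leads to (\ref{A0}). This completes the derivation of (\ref{Fin}).

The integral of ${\cal A}_0$ is the on-shell divergence, so it can be compared with known results. For $N=0$ we recover $\frac{53}{45}R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}-\frac{58}{5}V^2$ \cite{CD}. For $N=1$, and up to the Euler density, we recover $\frac{203}{40}X^2$ if $V=0$ \cite{tHV}, and $-\frac{57}{5}V^2$ if $V$ and $\Phi$ are constant \cite{KS15}.

\section{Application to Non-minimal Higgs Inflation}

At large field values, the graviton-Higgs sector of Higgs inflation \cite{BS,SK13} has $N=4$, $G_{ab}=\delta_{ab}$, $2U=1+\xi\varphi^2$ and $\tilde V=\lambda\varphi^4/4$. Here $\varphi^2=\delta_{ab}\Phi^a\Phi^b$, and $\xi$ is now the non-minimal coupling. For the JF we find
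\begin{align}
\kappa=\frac{1-s(\varphi)}{6},\qquad s(\varphi)=\frac{1+\xi\varphi^2}{1+(1+6\xi)\,\xi\varphi^2},
\end{align}
where $s(\varphi)$ is the function that suppresses the Higgs propagator. Thus $\kappa$ is largest where this suppression is strongest, but it stays below $1/6$ for every $\xi>0$.

For a constant field, the coefficients of $R_{\mu\nu}R^{\mu\nu}$ in the two frames differ by $\kappa/2$. In the non-covariant single-field calculation \cite{KS15} they differ by $4\kappa$. Vilkovisky's rule reduces this discrepancy by a factor of eight, but does not remove it.

For the effective potential we take flat space and a constant field, so that $\ve=-4V$ and $z=\sigma^aV_{,a}$. Then (\ref{Main}) becomes
\begin{align}
\Delta b=\kappa\left(V_{,a}V^{,a}-6V^2\right)+\tfrac{N+4}{2}z^2+z\left[m-2(N+1)V\right]-2V^{,a}V_{;ab}\sigma^b.
\end{align}
On the inflationary plateau $V\to V_0=\lambda/4\xi^2$ and its derivatives tend to zero, so that $\Delta b\to-6\xi V_0^2/(1+6\xi)$. For $\xi\gg1$ the two potentials differ by the relative amount $\lambda L/(128\pi^2\xi^2)$, which is negligible at $\xi\sim10^4$. If instead we restore $M_{\text{P}}$ and send it to infinity at fixed fields and couplings, (\ref{Main}) is ${\cal O}(M_{\text{P}}^{-2})$. This is consistent with the frame independence of the leading beta functions found in \cite{BM}.

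In the de Sitter limit of the plateau, (\ref{A0}) gives ${\cal A}_0=[\frac{29}{135}(N+2)-\frac{80}{9}]V_0^2=-\frac{38}{5}V_0^2$. Without gradients, the local functional (\ref{Fin}) then has the density
\begin{align}
-\frac{19}{80\pi^2}\,V_0^2\,\ln\left(1+\xi\varphi^2\right).
\end{align}
The four scalars alone would give ${\cal A}_0=+\frac{116}{135}V_0^2$. Gravitons and ghosts therefore dominate this term and reverse its sign.\footnote{Gauge boson and fermion loops lie outside the class (\ref{SJ}) and are not included.}

\section{Consequences for the Cosmological Debate}

Our results do not conflict with the covariance of the unique effective action. If the metric (\ref{Gs}) is fixed once and transformed as a tensor, every parametrization gives the same answer, as argued in \cite{SK13}. But two calculations that start from (\ref{SJ}) and from (\ref{SE}), and that each follow Vilkovisky's rule, use different metrics. At one loop their divergences differ by (\ref{Main}) and their on-shell values by (\ref{Fin}).

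Equation (\ref{Mix}) also shows what a frame independent rule must look like. It is sufficient to keep one space-time metric fixed in all frames, as is done with the function $\ell$ in \cite{FKP}. Among the metrics compatible with a minimal operator, we now see that this is also \emph{necessary}, up to a constant factor. Suppose, for example, that in each frame Vilkovisky's metric is multiplied by a universal function $\rho(U)$ of the non-minimal coupling of that frame. Since $\ee^{2\sigma}=1/2U$, the divergences are frame independent if and only if $\rho\propto U$. The only rule of this kind is to use the EF metric ${\cal G}_0$ everywhere.

This does not make the EF more physical than the JF. The off-shell difference (\ref{Main}) is proportional to the field equations, so it can be removed by a local field redefinition with derivatives. The on-shell difference (\ref{Fin}) is local, so it can be absorbed in the renormalized action, as was noted for the Higgs potential in \cite{HKNO}. Subtracting (\ref{Fin}) is the complete finite matching between the two quantizations in the graviton-scalar sector at one loop. Off-shell beta functions, on the other hand, are defined only once the frame has been stated, even when they are derived from the unique effective action.

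\begin{thebibliography}{99}
\bibitem{SK13} C.~F. Steinwachs and A.~Yu. Kamenshchik, \emph{Non-minimal Higgs Inflation and Frame Dependence in Cosmology}, AIP Conf. Proc. \textbf{1514}, 161 (2013).
\bibitem{KS15} A.~Yu. Kamenshchik and C.~F. Steinwachs, Phys. Rev. D \textbf{91}, 084033 (2015), arXiv:1408.5769.
\bibitem{Vilk} G.~A. Vilkovisky, Nucl. Phys. B \textbf{234}, 125 (1984).
\bibitem{Moss} I.~G. Moss, \emph{Covariant one-loop quantum gravity and Higgs inflation}, arXiv:1409.2108.
\bibitem{BM} M.~Bounakis and I.~G. Moss, JHEP \textbf{04}, 071 (2018), arXiv:1710.02987.
\bibitem{KL} I.~Kuntz and S.~Liberati, \emph{Off-shell equivalence in quantum field theory and gravity}, arXiv:2607.12644.
\bibitem{HKLT} S.~R. Huggins, G.~Kunstatter, H.~P. Leivo and D.~J. Toms, Nucl. Phys. B \textbf{301}, 627 (1988).
\bibitem{Odin} S.~D. Odintsov, Phys. Lett. B \textbf{262}, 394 (1991).
\bibitem{GPS} B.~L. Giacchini, T.~de Paula Netto and I.~L. Shapiro, Phys. Rev. D \textbf{102}, 106006 (2020), arXiv:2006.04217.
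\bibitem{FH} K.~Falls and M.~Herrero-Valea, Eur. Phys. J. C \textbf{79}, 595 (2019), arXiv:1812.08187.
\bibitem{FKP} K.~Finn, S.~Karamitsos and A.~Pilaftsis, Phys. Rev. D \textbf{102}, 045014 (2020), arXiv:1910.06661.
\bibitem{FT} E.~S. Fradkin and A.~A. Tseytlin, Nucl. Phys. B \textbf{234}, 509 (1984).
\bibitem{BV} A.~O. Barvinsky and G.~A. Vilkovisky, Phys. Rept. \textbf{119}, 1 (1985).
\bibitem{HV} M.~Herrero-Valea, \emph{Anomalies, equivalence and renormalization of cosmological frames}, arXiv:1602.06962.
\bibitem{Schwarz} A.~S. Schwarz, Commun. Math. Phys. \textbf{67}, 1 (1979).
\bibitem{Riegert} R.~J. Riegert, Phys. Lett. B \textbf{134}, 56 (1984).
\bibitem{FT2} E.~S. Fradkin and A.~A. Tseytlin, Phys. Lett. B \textbf{134}, 187 (1984).
\bibitem{CD} S.~M. Christensen and M.~J. Duff, Nucl. Phys. B \textbf{170}, 480 (1980).
\bibitem{tHV} G.~'t Hooft and M.~Veltman, Ann. Inst. H. Poincar\'e A \textbf{20}, 69 (1974).
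\bibitem{BS} F.~Bezrukov and M.~Shaposhnikov, Phys. Lett. B \textbf{659}, 703 (2008).
\bibitem{HKNO} Y.~Hamada, H.~Kawai, Y.~Nakanishi and K.~Oda, Phys. Rev. D \textbf{95}, 103524 (2017).
\end{thebibliography}

\end{document}
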